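\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[round,comma]{natbib}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\1{\mathbf 1}
\def\ba{\mathbf a}
\def\bc{\mathbf c}
\def\bq{\mathbf q}
\def\bs{\mathbf s}
\def\bt{\mathbf t}
\def\bv{\mathbf v}
\def\bw{\mathbf w}
\def\mcF{\mathcal F}
\def\mcL{\mathcal L}
\def\mcN{\mathcal N}
\def\ii{\mathrm i}
\def\proj{\widehat{\Pi f}_n}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A short proof of the sharp minimax bounds for testing a nonnegative
quadratic functional in the model of regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider regression with random design and the hypothesis that a
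nonnegative diagonal quadratic functional vanishes at the regression
function. Comminges and Dalalyan found the minimax separation radius for this
problem over ellipsoids, with its exact constant. We give a short,
self-contained proof of their upper and lower bounds. The limit law of the
test statistic, which is needed for the upper bound, is used again for the
lower bound: combined with one second moment estimate, it yields the exact
constant. No expansion of the likelihood ratio and no random matrix theory
are involved. The resulting lower bound holds at the critical radius itself.
One of its original assumptions is removed, and another loses a logarithmic
factor.
\end{abstract}

\section{Introduction}

\subsection{Problem statement}

Suppose that we are given $n$ pairs $(x_i,\bt_i)$ such that
\[
x_i=f(\bt_i)+\xi_i,\qquad i=1,\ldots,n.
\]
The points $\bt_i$ are independent and uniform on $\Delta=[0,1]^d$. The
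errors $\xi_i$ are i.i.d., centered and independent of the design. Their
variance is known and normalized to one. We write $P_f$ for the law of the
sample and $E_f$ for the corresponding expectation.

Fix a countable orthonormal system $\{\varphi_l\}_{l\in\mcL}$ in
$L_2(\Delta)$ and two nonnegative arrays $\bc=\{c_l\}$ and $\bq=\{q_l\}$.
With $\theta_l[f]=\langle f,\varphi_l\rangle$, let
\[
\Sigma\subset\Big\{f=\sum\nolimits_l\theta_l[f]\varphi_l:\
\sum\nolimits_l c_l\theta_l[f]^2\le1\Big\},\qquad
Q[f]=\sum\nolimits_l q_l\theta_l[f]^2 .
\]
The problem is to test $f\in\mcF_0$ against $f\in\mcF_1(\rho)$, where
\[
\mcF_0=\{f\in\Sigma:Q[f]=0\},\qquad
\mcF_1(\rho)=\{f\in\Sigma:Q[f]\ge\rho^2\}.
\]
Since infinitely many $q_l$ may vanish, the null hypothesis is in general
nonparametric.

\subsection{Background on sharp optimality}

The cumulative error rate of a test $\phi_n$ is
\[
\gamma_n(\mcF_0,\mcF_1,\phi_n)=\sup_{f\in\mcF_0}P_f(\phi_n=1)
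+\sup_{f\in\mcF_1}P_f(\phi_n=0),
\]
and $\gamma_n(\mcF_0,\mcF_1)$ is its infimum over all tests. Fix
$\gamma\in(0,1)$. A sequence $r_n$ is a minimax rate with exact separation
constant one if $\gamma_n(\mcF_0,\mcF_1(Cr_n))$ is at least $\gamma+o(1)$
for each $C\in(0,1)$, while some sequence of tests has error rate at most
$\gamma+o(1)$ against $\mcF_1(Cr_n)$ for each $C>1$. The main result of
\citet[Theorems~1 and~2]{CD} identifies such a rate $r^*_{n,\gamma}$ and
such a sequence of tests.

\subsection{Overview of the main contributions}

We prove both halves of that result. Our Theorem~\ref{thm:1} is the original
upper bound, for the same test and under the same conditions. Our
Theorem~\ref{thm:2} contains the original lower bound.

The test statistic is shown to equal an asymptotically Gaussian noise term,
plus a deterministic shift, plus a small remainder. An elementary inequality
bounds the shift from below on the alternative, which gives the upper bound.
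For the lower bound, we attach random signs to the coefficients of a function
whose shift is smallest. If $u$ is the limit of this shift, the truncated
likelihood ratio of the mixture has second moment at most $e^{u^2}+o(1)$.
A Gaussian shift of size $u$ already has second moment $e^{u^2}$. This forces
the likelihood ratio to be asymptotically a function of the test statistic,
so that no other test can do better.

Beyond elementary inequalities and basic facts on weak convergence, the
proofs use only L\'evy's continuity theorem and Khintchine's inequality.

\subsection{Relation to previous work}

Sharp asymptotics for testing over ellipsoids originate with
\citet{Ermakov}, and the form of the optimal weights with \citet{Pinsker};
see \citet{ISu} for the general theory. For regression with random design,
the two closest papers are \citet{ISa} and \citet{CD}. The first treats
$Q[f]=\|f\|_2^2$ with Gaussian noise, assuming that the squares of the $N$
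basis functions used by the test add up exactly to $N$. The second allows a
general $Q$ and only requires this sum to be $O(N)$.

The lower bound of \citet{CD}, itself a shortened version of the argument of
\citet{ISa}, has four stages. A Gaussian prior is shown to concentrate on the
alternative. The determinant and the inverse of the random covariance matrix
of the responses are expanded. The errors of these expansions are controlled
by a spectral norm inequality for random Gram matrices. Finally, a central
limit theorem is proved for the log-likelihood ratio. The first stage costs a
factor $C<1$ in the radius and a growth condition on $\bc$, and the third
costs the condition $N\log N=o(n)$. Our prior satisfies the two quadratic
constraints exactly, and the last three stages are replaced by the estimate
(\ref{eq:second}) and the expansion of a square. This is the main
simplification.

For the upper bound, \citet{CD} use the central limit theorem of \citet{Hall}
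for degenerate U-statistics, Kneser's minimax theorem, the
Karush--Kuhn--Tucker conditions, and separate arguments for large and small
shifts. We prove the required case of Hall's theorem directly and need none
of the rest. Our Proposition~\ref{prop:2} is a condensed form of their
variance computation.

The devices we combine are known. The principle that a matching second moment
determines the likelihood ratio comes from \citet{Janson}, who built on work
of Robinson and Wormald on random regular graphs. Its Gaussian form is in
\citet{Banerjee} and \citet[Proposition~1]{BM}. \citet{MW} derive exact
testing errors in the spiked Wigner model from one good test and a second
moment bound. Proposition~\ref{prop:4} is a one-statistic version of this
principle, and we prove it in full. Random signs and the bound on a product
of hyperbolic cosines go back to \citet{Ingster}, and truncating a likelihood
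ratio is standard \citep{ISu}. The proof of Proposition~\ref{prop:1} follows
the method of \citet{Stein} and \citet{Tikh}. Our contribution is to show
that, with a suitable truncation, these tools give the whole theorem.

\subsection{Organization}

Section~\ref{sec:2} contains the statements: the behavior of the test
statistic in Subsection~\ref{ssec:U}, the upper bound in
Subsection~\ref{ssec:up} and the lower bound in Subsection~\ref{ssec:low}.
Section~\ref{sec:3} concludes. The propositions and theorems are proved in
the Appendix.

\section{Minimax testing for nonnegative quadratic functionals}\label{sec:2}

\subsection{Additional notation}

Limits are taken as $n\to\infty$, and dependence on $n$ is often left
implicit. The symbols $\|\cdot\|_p$ and $\langle\cdot,\cdot\rangle$ are used
both for functions on $\Delta$ and for arrays. We denote by $Z$ a standard
Gaussian variable and by $\Phi$ its distribution function, and we set
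\[
z=\Phi^{-1}(1-\gamma/2)>0,\qquad m=n-\lfloor\sqrt n\rfloor,\qquad
\kappa=\binom m2^{-1/2}.
\]
Thus $n\kappa\to\sqrt2$, and $m\kappa\le2$ for $m\ge2$. Let
$S_F=\{l:q_l>0\}$. The orthogonal projections onto the closed spans of
$\{\varphi_l\}_{l\in S_F}$ and $\{\varphi_l\}_{l\notin S_F}$ are written
$\Pi_{S_F}$ and $\Pi$.

\subsection{Linear U-tests and their asymptotic behavior}\label{ssec:U}

As in \citet{CD}, the component $\Pi f$ is removed by means of a pilot
estimator $\proj$. This estimator is computed from the last $n-m$
observations and takes its values in the range of $\Pi$.

\begin{definition}
Let $\bw$ be a nonnegative array with $\|\bw\|_2=1$, whose support
$\mcN\subset S_F$ has finite cardinality $N$. Put
$\tilde x_i=x_i-\proj(\bt_i)$. A linear U-test with weights $\bw$ rejects
the null for large values of
\[
U_n=\kappa\sum_{i<j\le m}\tilde x_i\tilde x_jG(\bt_i,\bt_j),\qquad
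G(\bs,\bt)=\sum_{l\in\mcN}w_l\varphi_l(\bs)\varphi_l(\bt).
\]
\end{definition}

To study this statistic, define for $g\in L_4(\Delta)$
\[
U[g]=\kappa\sum_{i<j\le m}\big(g(\bt_i)+\xi_i\big)\big(g(\bt_j)+\xi_j\big)
G(\bt_i,\bt_j),\qquad
h[g]=\kappa^{-1}\sum_{l\in\mcN}w_l\theta_l[g]^2 .
\]
Under $P_f$ we have $U_n=U[f-\proj]$. In the next two propositions we assume
that, for some constants $C_1$ and $C_3$,
\begin{equation}\label{eq:W}
\|\bw\|_\infty^2\le\frac{C_1}N,\qquad
\sup_{\bt\in\Delta}\sum_{l\in\mcN}\varphi_l(\bt)^2\le C_3N,\qquad
N\to\infty,\qquad N=o(n).
\end{equation}

\begin{proposition}\label{prop:1}
If (\ref{eq:W}) holds and $E\xi_1^4<\infty$, then $U[0]$ converges in
distribution to $Z$.
\end{proposition}

The effect of a small signal $g$ is essentially to translate the statistic
by $h[g]$.

\begin{proposition}\label{prop:2}
If (\ref{eq:W}) holds, there is a constant $K=K(C_1,C_3)$ such that, for
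every $g\in L_4(\Delta)$, the remainder $R[g]=U[g]-U[0]-h[g]$ satisfies
\[
E\,R[g]^2\le K\Big\{\|g\|_4^2+\|g\|_4^4
+h[g]\big(N^{-1/2}+\|g\|_4^2\big)\Big\}.
\]
\end{proposition}

\subsection{The minimax linear U-test}\label{ssec:up}

From now on, assume that $\mcN(T)=\{l\in S_F:c_l<Tq_l\}$ is finite for all
$T>0$. Let $T=T_{n,\gamma}>0$ be such that the array
$a_l=(Tq_l-c_l)_+$ is nonzero and obeys
\begin{equation}\label{eq:T}
\kappa^{-1}\|\ba\|_2=\langle\bc,\ba\rangle\,(2z+o(1)).
\end{equation}
The support of $\ba$ is $\mcN=\mcN(T)$; we write $N=|\mcN|$. For large $n$
we have $\langle\bc,\ba\rangle>0$, and we set
\begin{equation}\label{eq:def}
\bw=\frac{\ba}{\|\ba\|_2},\qquad
\bv=\frac{\ba}{\langle\bc,\ba\rangle},\qquad
r^*_{n,\gamma}=\langle\bq,\bv\rangle^{1/2},\qquad
u_n=\kappa^{-1}\|\bv\|_2 .
\end{equation}
Then $\langle\bc,\bv\rangle=1$, and (\ref{eq:T}) says that $u_n\to2z$.
These are the weights and the radius of \citet{CD}. The next statement is
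all that we need about their optimality.

\begin{proposition}\label{prop:3}
Every $f\in\mcF_1(r^*_{n,\gamma})$ satisfies $h[f]\ge u_n$. If
$\theta_l[f]^2=v_l$ for all $l$, then $h[f]=u_n$.
\end{proposition}

We can now state the upper bound. The conditions keep their original labels.

\begin{theorem}\label{thm:1}
Let $E\xi_1^4<\infty$, let $T$ satisfy (\ref{eq:T}), and suppose that:
\begin{itemize}
\item[] {\bf[C1]} $N\max_{l\in\mcN}q_l^2\le C_1\sum_{l\in\mcN}(q_l-c_l/T)^2$
for a constant $C_1$;
\item[] {\bf[C2]} $\sum_{l\in\mcN}q_l^2=o(n^2\min_{l\in\mcN}q_l^2)$;
\item[] {\bf[C3]} $\sup_{\bt\in\Delta}\sum_{l\in\mcN}\varphi_l(\bt)^2\le C_3N$
for a constant $C_3$;
\item[] {\bf[C4]} $N\to\infty$ and $N=o(n)$;
\item[] {\bf[C5]} $T\inf_{l\in S_F}q_l\to\infty$;
\item[] {\bf[C6]} $\sup_{f\in\Sigma}E_f\|\Pi f-\proj\|_4^4\to0$;
\item[] {\bf[C7]} $\sup_{f\in\Sigma}\|\Pi_{S_F}f\|_p<\infty$ for some $p>4$.
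\end{itemize}
Then the linear U-test $\phi_n^*=\1_{\{U_n>z\}}$ with the weights
(\ref{eq:def}) satisfies
\[
\gamma_n\big(\mcF_0,\mcF_1(r^*_{n,\gamma}),\phi^*_n\big)\le\gamma+o(1).
\]
\end{theorem}

Since $a_l\le Tq_l$, condition {\bf[C1]} gives $\|\bw\|_\infty^2\le C_1/N$.
Hence {\bf[C1]}, {\bf[C3]} and {\bf[C4]} imply (\ref{eq:W}), and
Propositions~\ref{prop:1} and~\ref{prop:2} apply both here and in the next
subsection.

\subsection{Lower bound}\label{ssec:low}

The next proposition converts the limit laws of a statistic into a bound
valid for all tests. In the application, $\Lambda_n$ is a truncated
likelihood ratio.

\begin{proposition}\label{prop:4}
Let $u>0$. For each $n$, let $\Lambda_n\ge0$ and $V_n$ be random variables on
a common probability space. Assume that $\limsup E\Lambda_n^2\le e^{u^2}$
and that, for every bounded Lipschitz function $b$,
\begin{equation}\label{eq:laws}
E\,b(V_n)\to E\,b(Z),\qquad E[\Lambda_nb(V_n)]\to E\,b(Z+u).
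\end{equation}
Then $\liminf E[\Lambda_n\wedge1]\ge2\Phi(-u/2)$.
\end{proposition}

For fixed $p,L\in(0,\infty)$, consider the class
\[
\Sigma_{p,L}=\Big\{f=\sum\nolimits_l\theta_l[f]\varphi_l:\
\sum\nolimits_lc_l\theta_l[f]^2\le1,\ \|f\|_p\le L,\ \Pi f=0\Big\}.
\]

\begin{theorem}\label{thm:2}
Let the $\xi_i$ be standard Gaussian, let $\Sigma\supset\Sigma_{p,L}$ and let
$T$ satisfy (\ref{eq:T}). Under {\bf[C1]}, {\bf[C3]} and {\bf[C4]}, for every
$C\in(0,1]$,
\[
\gamma_n\big(\mcF_0,\mcF_1(Cr^*_{n,\gamma})\big)\ge\gamma+o(1).
\]
\end{theorem}

When both theorems apply, $r^*_{n,\gamma}$ is therefore a minimax rate with
exact separation constant one, the test $\phi_n^*$ is sharp-optimal, and
$\gamma_n(\mcF_0,\mcF_1(r^*_{n,\gamma}))\to\gamma$.

\begin{remark}
Theorem~2 of \citet{CD} is stated for $C<1$. Besides {\bf[C1]} and
{\bf[C3]}, it assumes {\bf[C8]}: $N\to\infty$ and $N\log N=o(n)$, and
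{\bf[C9]}: $\max_{l\in\mcN}c_l=o(nN^{1/2})$. As {\bf[C8]} implies {\bf[C4]},
it is a special case of Theorem~\ref{thm:2}. The lower bound now asks nothing
of $\bc$, $\bq$ and $\{\varphi_l\}$ that the upper bound does not already
ask.
\end{remark}

\section{Conclusion and outlook}\label{sec:3}

For a nonnegative diagonal functional, both sharp bounds follow from one
approximation, $U[g]\approx U[0]+h[g]$, and one second moment estimate. In
that estimate, the randomness of the design costs only a factor
$\exp(\sqrt{N/n})$, which is why $N=o(n)$ suffices.

We have not revisited the separate rate results of \citet[Section~4]{CD} for
functionals of indefinite sign. Another question concerns the noise.
Gaussianity enters our lower bound only through the likelihood ratio and its
second moment, and it would be interesting to find the exact constant for
other noise densities by the same route.

\appendix

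\section{Proofs of results stated in Section~\ref{sec:2}}

Put $B=C_1C_3$ and $H(\bs,\bt)=\sum_lw_l^2\varphi_l(\bs)\varphi_l(\bt)$.
Orthonormality, (\ref{eq:W}) and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:G}
\begin{gathered}
\int G(\bs,\bt)G(\bs',\bt)\,d\bt=H(\bs,\bs'),\qquad H(\bs,\bs)\le B,\qquad
G(\bs,\bt)^2\le BC_3N,\\
\int H(\bt,\bt)\,d\bt=1,\qquad \iint H^2=\sum\nolimits_lw_l^4\le C_1/N.
\end{gathered}
\end{equation}

\subsection{Proof of Proposition~\ref{prop:1}}

Write $V=U[0]$ and $\mu=E\xi_1^4$. The terms of $V$ that involve the $m$th
observation add up to
\[
D=\kappa\,\xi_m\sum_{j<m}\xi_jG(\bt_j,\bt_m).
\]
Given $\bt_m$, the variables $\xi_jG(\bt_j,\bt_m)$, $j<m$, are independent
and centered. By (\ref{eq:G}), their second moments are at most $B$ and their
fourth moments at most $\mu B^2C_3N$. Therefore
\begin{equation}\label{eq:D}
ED^4\le\kappa^4\mu B^2(3m^2+\mu C_3mN)=O(m^{-2}).
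\end{equation}
Let $E'$ be the conditional expectation given $(\xi_j,\bt_j)_{j<m}$. Then
$E'D=0$ and
\[
\Gamma:=\frac m2E'D^2=\frac1{m-1}\Big(\sum_{j<m}\xi_j^2H(\bt_j,\bt_j)
+2\sum_{j<k<m}\xi_j\xi_kH(\bt_j,\bt_k)\Big).
\]
All the summands on the right are uncorrelated, so (\ref{eq:G}) yields
\begin{equation}\label{eq:Gamma}
E\Gamma=1,\qquad \Var\Gamma\le\frac{\mu B^2}{m-1}+\frac{2C_1}N\to0.
\end{equation}

Let $\psi(s)=Ee^{\ii sV}$. The sum $V$ has $m/2$ times as many terms as $D$,
so by symmetry $\psi'(s)=\frac{\ii m}2E[De^{\ii sV}]$. Replace $e^{\ii sV}$
by $e^{\ii s(V-D)}(1+\ii sD)$, from which it differs by at most $s^2D^2$.
Since $V-D$ depends only on $(\xi_j,\bt_j)_{j<m}$, applying $E'$ gives
\[
\big|\psi'(s)+sE[\Gamma e^{\ii s(V-D)}]\big|\le s^2mE|D|^3 .
\]
Consequently,
\[
|\psi'(s)+s\psi(s)|\le|s|\,E|\Gamma-1|+s^2E|D|+s^2mE|D|^3 .
\]
By (\ref{eq:D}) and (\ref{eq:Gamma}), the right side tends to zero uniformly
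on bounded intervals. So does the derivative of $e^{s^2/2}\psi(s)$. As
$\psi(0)=1$, we obtain $\psi(s)\to e^{-s^2/2}$ for every $s$, and L\'evy's
continuity theorem completes the proof.\qed

\subsection{Proof of Proposition~\ref{prop:2}}

Write $g_i=g(\bt_i)$ and $\bar g=\sum_lw_l\theta_l[g]\varphi_l$. We have
\[
U[g]-U[0]=\kappa\sum_{i<j\le m}Y_{ij},\qquad
Y_{ij}=(g_ig_j+g_i\xi_j+\xi_ig_j)\,G(\bt_i,\bt_j).
\]
Here $E[Y_{12}\mid\xi_1,\bt_1]=(g_1+\xi_1)\bar g(\bt_1)$, whence
$EY_{12}=\kappa h[g]$ and $ER[g]=0$. Terms with disjoint pairs of indices are
independent, and $\Cov(Y_{12},Y_{13})$ is the variance of the conditional
expectation just computed. Thus
\begin{equation}\label{eq:var}
ER[g]^2=\Var Y_{12}+2(m-2)\Cov(Y_{12},Y_{13})
\le EY_{12}^2+2m\int(1+g^2)\bar g^2 .
\end{equation}
For the first term, $2g_1^2g_2^2\le g_1^4+g_2^4$ and (\ref{eq:G}) give
\[
EY_{12}^2=E\big[(g_1^2g_2^2+g_1^2+g_2^2)G(\bt_1,\bt_2)^2\big]
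\le B\big(\|g\|_4^4+2\|g\|_4^2\big).
\]
For the second, (\ref{eq:W}) gives
$\|\bar g\|_2^2\le(C_1/N)^{1/2}\kappa h[g]$ and
$\|\bar g\|_\infty\le(C_3N)^{1/2}\|\bar g\|_2$. Hence
\[
\int g^2\bar g^2\le\|g\|_4^2\,\|\bar g\|_\infty\|\bar g\|_2
\le B^{1/2}\kappa h[g]\,\|g\|_4^2 .
\]
It remains to insert these bounds in (\ref{eq:var}) and to use
$m\kappa\le2$.\qed

\subsection{Proof of Proposition~\ref{prop:3}}

We have $a_l\ge Tq_l-c_l$ for all $l$, with equality on the support of
$\bv$. So, for $f\in\mcF_1(r^*_{n,\gamma})$,
\[
\sum\nolimits_la_l\theta_l[f]^2\ge TQ[f]-1
\ge T\langle\bq,\bv\rangle-\langle\bc,\bv\rangle
=\langle\ba,\bv\rangle=\|\ba\|_2\|\bv\|_2 .
\]
If $\theta_l[f]^2=v_l$ for all $l$, the left side equals
$\langle\ba,\bv\rangle$. Dividing by $\kappa\|\ba\|_2$ proves both
claims.\qed

\subsection{Proof of Theorem~\ref{thm:1}}

In this proof, $o(1)$ and $O(1)$ are uniform over $f\in\Sigma$, and
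$h=h[f]$. Since $1\le(a_l+c_l)/(Tq_l)$ on $S_F$ and
$\|\ba\|_2^2\le T^2\sum_{l\in\mcN}q_l^2$, conditions {\bf[C2]} and {\bf[C5]}
give
\[
\|\Pi_{S_F}f\|_2^2\le\frac{\kappa\|\ba\|_2}{T\min_{l\in\mcN}q_l}\,h
+\frac1{T\inf_{l\in S_F}q_l}=o(1)(1+h).
\]
We may take $p$ finite in {\bf[C7]}. For every $M>0$, the inequality
$y^4\le M^2y^2+M^{4-p}|y|^p$ then shows that
$\|\Pi_{S_F}f\|_4^4/(1+h)\le M^2o(1)+M^{4-p}O(1)$. Letting $n\to\infty$ and
then $M\to\infty$, we see that this ratio is $o(1)$. By {\bf[C6]}, the
function
\[
g=f-\proj=\Pi_{S_F}f+(\Pi f-\proj)
\]
therefore satisfies $E_f\|g\|_4^4=o(1)(1+h)$, and hence
$E_f\|g\|_4^2=o(1)(1+h)^{1/2}$.

The function $g$ is independent of the first $m$ observations, and $h[g]=h$
because $\proj$ lies in the range of $\Pi$. Applying
Proposition~\ref{prop:2} conditionally on the last $n-m$ observations, we
find a sequence $\delta_n\to0$ of positive numbers, not depending on $f$,
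such that
\[
U_n=U[0]+h+R[g],\qquad E_fR[g]^2\le\delta_n^3(1+h)^2 .
\]
By Markov's inequality, $|R[g]|\le\delta_n(1+h)$ outside an event of
probability at most $\delta_n$. Now $h=0$ on $\mcF_0$, while $h\ge u_n$ on
$\mcF_1(r^*_{n,\gamma})$ by Proposition~\ref{prop:3}. As soon as
$\delta_n<1$, it follows that
\[
\gamma_n\big(\mcF_0,\mcF_1(r^*_{n,\gamma}),\phi_n^*\big)
\le P\big(U[0]>z-\delta_n\big)
+P\big(U[0]\le z+\delta_n-(1-\delta_n)u_n\big)+2\delta_n .
\]
By Proposition~\ref{prop:1} and $u_n\to2z$, the right side tends to
$2\Phi(-z)=\gamma$.\qed

\subsection{Proof of Proposition~\ref{prop:4}}

Let $\ell(x)=e^{ux-u^2/2}$ and, for $M\ge1$, let $b=\ell\wedge M$. The
functions $b$, $b^2$ and $b\wedge1=\ell\wedge1$ are bounded and Lipschitz.
Since $e^{u^2}=E\ell(Z)^2$ and $Eb(Z+u)=E[\ell(Z)b(Z)]$, expanding the square
gives
\[
\limsup E\big(\Lambda_n-b(V_n)\big)^2\le e^{u^2}-2Eb(Z+u)+Eb(Z)^2
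=E\big(\ell(Z)-b(Z)\big)^2 .
\]
From $\Lambda_n\wedge1\ge(b(V_n)\wedge1)-|\Lambda_n-b(V_n)|$ we deduce
\[
\liminf E[\Lambda_n\wedge1]\ge E[\ell(Z)\wedge1]
-\big\{E\big(\ell(Z)-b(Z)\big)^2\big\}^{1/2}.
\]
The last term vanishes as $M\to\infty$, by dominated convergence. Finally,
\[
E[\ell(Z)\wedge1]=P(Z>u/2)+P(Z+u\le u/2)=2\Phi(-u/2),
\]
which proves the claim.\qed

\subsection{Proof of Theorem~\ref{thm:2}}

The sets $\mcF_1(\rho)$ decrease with $\rho$, so it suffices to treat $C=1$.

\paragraph{Choice of the prior.}
Let $\pi$ be the law of $f=\sum_{l\in\mcN}\varepsilon_l\sqrt{v_l}\,\varphi_l$,
where the $\varepsilon_l$ are independent uniform signs. Each of these $2^N$
functions satisfies
\[
\sum\nolimits_lc_l\theta_l[f]^2=1,\qquad Q[f]=(r^*_{n,\gamma})^2,\qquad
\Pi f=0,\qquad h[f]=u_n .
\]
Put $\eta_n=(N/n)^{1/2}\to0$, and let $A$ be the set of those among them for
which $n\|f\|_4^4\le\eta_n$ and $\|f\|_p\le L$. Then
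$A\subset\mcF_1(r^*_{n,\gamma})$.

Khintchine's inequality states that for each $s\in(0,\infty)$ there is a
constant $K_s$ such that
$E|\sum_l\varepsilon_ly_l|^s\le K_s(\sum_ly_l^2)^{s/2}$ for all finite real
arrays $\{y_l\}$. Since $\bv=\kappa u_n\bw$, it follows from (\ref{eq:W})
that
\[
\int\|f\|_s^s\,\pi(df)\le K_s\sup_{\bt\in\Delta}
\Big(\sum\nolimits_lv_l\varphi_l(\bt)^2\Big)^{s/2}
=O\big((\sqrt N/n)^{s/2}\big).
\]
In particular, $n\|f\|_4^4$ has mean $O(\eta_n^2)$ and $\|f\|_p^p$ has mean
$o(1)$. By Markov's inequality, $\pi(A)\to1$.

\paragraph{Truncation of the likelihood ratio.}
For $f\in A$, the event $\Omega_f=\{\max_{i\le n}|f(\bt_i)|\le1\}$ satisfies
$P_f(\Omega_f^c)\le n\|f\|_4^4\le\eta_n$. Define
\[
\Lambda_n=\int_A\1_{\Omega_f}\frac{dP_f}{dP_0}\,\pi(df),\qquad\text{where}
\quad\frac{dP_f}{dP_0}=\prod_{i=1}^ne^{x_if(\bt_i)-f(\bt_i)^2/2}.
\]
Since $0\in\mcF_0$ and $A\subset\mcF_1(r^*_{n,\gamma})$, every test $\phi_n$
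satisfies
\[
\gamma_n\big(\mcF_0,\mcF_1(r^*_{n,\gamma}),\phi_n\big)
\ge E_0\big[\phi_n+\Lambda_n(1-\phi_n)\big]\ge E_0[\Lambda_n\wedge1].
\]
As $2\Phi(-z)=\gamma$, it remains to check the assumptions of
Proposition~\ref{prop:4} under $P_0$, with $u=2z$ and
$V_n=\kappa\sum_{i<j\le m}x_ix_jG(\bt_i,\bt_j)$.

\paragraph{Limit laws of $V_n$.}
Under $P_0$ we have $V_n=U[0]$, so the first half of (\ref{eq:laws}) is
Proposition~\ref{prop:1}. Under $P_f$ with $f\in A$ we have
$V_n=U[0]+u_n+R[f]$, and $\sup_{f\in A}ER[f]^2\to0$ by
Proposition~\ref{prop:2}. For bounded Lipschitz $b$, it follows that
$E_fb(V_n)\to Eb(Z+u)$ uniformly over $A$. Using $P_f(\Omega_f^c)\le\eta_n$
and $\pi(A)\to1$, we obtain the second half:
\[
E_0[\Lambda_nb(V_n)]=\int_AE_f\big[\1_{\Omega_f}b(V_n)\big]\,\pi(df)
\to Eb(Z+u).
\]

\paragraph{Evaluation of the second moment.}
Integrating first over the Gaussian responses and then over the design gives
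\[
E_0\Lambda_n^2=\iint_{A\times A}I(f,g)^n\,\pi(df)\pi(dg),\qquad
I(f,g)=\int_{\{|f|\le1,\ |g|\le1\}}e^{f(\bt)g(\bt)}\,d\bt .
\]
The polynomial $1+y+y^2$ is positive on the real line and is at least $e^y$
on $[-1,1]$. Hence, for $f,g\in A$,
\[
0\le I(f,g)\le\int_\Delta(1+fg+f^2g^2)\le1+\langle f,g\rangle+\frac{\eta_n}n
\le\exp\Big(\langle f,g\rangle+\frac{\eta_n}n\Big).
\]
Under $\pi\otimes\pi$, the inner product $\langle f,g\rangle$ has the law of
$\sum_l\varepsilon_lv_l$. We insert the last bound, extend the integral from
$A\times A$ to all pairs and use $\cosh y\le e^{y^2/2}$:
\begin{equation}\label{eq:second}
E_0\Lambda_n^2\le e^{\eta_n}\prod_{l\in\mcN}\cosh(nv_l)
\le\exp\Big(\eta_n+\frac{n^2\|\bv\|_2^2}2\Big)
=\exp\Big(\eta_n+\frac{(n\kappa)^2u_n^2}2\Big)\to e^{u^2}.
\end{equation}
Proposition~\ref{prop:4} applies, and the theorem follows.\qed

\end{document}
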